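\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathbb R}
\newcommand{\cum}{{\textstyle\int}}
\newcommand{\ocum}{{\textstyle\oint}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}

\title{Multivariate Dirac Distributions as an Integro-Differential Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
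\maketitle

\begin{abstract}
We extend the distribution module of Rosenkranz and Serwa to any number of variables. Under their hypotheses we obtain all walls $x_i=c$ and $x_i-x_j=c$. For coefficients closed under affine substitution we obtain all hyperplanes. Both ranges are sharp: any further direction destroys the definite integral for a suitable ground algebra, and a curved wall is incompatible with the axioms in the presence of tensor products and affine changes of variables. As an application we determine exactly which operators with constant coefficients have a polyhedral fundamental solution.
\end{abstract}

\section{Introduction}

A Dirac distribution gets its meaning from integration, so an algebraic model of it needs an integral as well as a derivation. \citet{RS} built such a model in one variable. Their main theorem and its complement (Theorems 12 and 18 there) start from an ordinary shifted integro-differential algebra $\F$ over an ordered field. They produce a module of distributions that inherits this structure and contains the piecewise functions as a Rota-Baxter submodule. A bivariate version (Theorem 24 there) adds the single wall $x=\xi$, but has neither shifted diagonals nor products $\delta(x-a)\,\delta(\xi-b)$. The authors ask for a \emph{multivariate theory} containing $\delta(a_1x_1+\dots+a_nx_n)$. As further goals they name fundamental solutions, with the Laplacian as their example, and substitutions $\delta(f)$.

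In this paper we construct the multivariate theory and determine its limits.
\begin{enumerate}[label=(\arabic*)]
\item For \emph{every} $\F$ as above and every $n$, there is a module with $n$ shifted integro-differential structures that contains all products of the Heavisides $H(x_i-c)$ and $H(x_i-x_j-c)$, with all their derivatives. It has canonical forms and a definite integral.
\item If the coefficients admit affine substitutions, the same holds with \emph{arbitrary hyperplanes}.
\item Some hypothesis in (2) is necessary: over every ordered field there is an $\F$ for which no direction can be added to (1). Moreover, no system of Schwartz distributions with the corresponding closure properties contains a Heaviside with a curved wall, or a fundamental solution of the Laplacian in two or more variables.
\item With real-analytic coefficients, a real operator $P(\partial)$ has a fundamental solution in our module if and only if its principal part is a product of real linear forms and $P$ is a linear combination of the subproducts.
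\end{enumerate}

Several ingredients come from earlier work. \citet{Tv} studied the module over the Weyl algebra generated by the cells of a real polyhedral complex, with its Stokes relations and skeleton filtration. For cones, related modules occur in \citet{DP}. Our presentation and canonical form are the counterpart for abstract coefficients, where no test functions are available to prove independence. The Rota-Baxter operators are the main addition. Our coefficient domains are a variant of the hierarchies of \citet{RGG}, which treat integration and linear substitution without distributions. We do not multiply distributions; for that problem see \citet{DiP}.

\smallskip
\textbf{Structure of the paper.} We first describe the \emph{coefficient hierarchies} (Section~\ref{s:hier}). Then we present the \emph{distribution module} by generators and relations and find its canonical forms (Section~\ref{s:mod}). The \emph{Rota-Baxter structure} is built in Section~\ref{s:rb}, where Theorem~\ref{t:main} and Corollary~\ref{c:all} give (1) and (2). The \emph{obstructions} in (3) are Theorems~\ref{t:dir} and~\ref{t:curved} of Section~\ref{s:lim}. In Section~\ref{s:app} we treat \emph{Green's functions} (Proposition~\ref{p:green}) and \emph{fundamental solutions} (Theorem~\ref{t:fund}).

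\smallskip
\textbf{Notation.} Throughout, $K$ is an ordered field, algebras are commutative unitary $K$-algebras, and operators are $K$-linear. The linear part of an affine map $\varphi$ is $\varphi'$, and $\iota_v$ is contraction with a vector $v$. We use elementary facts on real polyhedra over $K$. For bounded size these are first-order statements, so they hold over the real closure of $K$ by Tarski's principle, and passing to the real closure does not affect the solvability of linear inequalities.

\section{Integro-Differential Hierarchies}\label{s:hier}

An \emph{integro-differential algebra} $(\F,\partial,\cum)$ is a differential algebra with a section $\cum$ of $\partial$ whose evaluation $E=1-\cum\partial$ is multiplicative. It is \emph{ordinary} if $\Ker\partial=K$. It is \emph{shifted} if $(K,+)$ acts by automorphisms $S_c$ commuting with $\partial$; we then put $\ev_c=ES_c$. An \emph{integro-differential module} is a differential $\F$-module $(M,\eth)$ with a section $\ocum$ of $\eth$ whose evaluation $E=1-\ocum\eth$ satisfies $E(fu)=E(f)E(u)$.

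Since $u=\ocum\eth u+Eu$, two elements coincide if they have the same derivative and the same evaluation. We call this the \emph{comparison principle}. Together with $E\ocum=0$, it gives the weak and strong Rota-Baxter axioms
\[
(\cum f)(\ocum u)=\ocum\big(f\,\ocum u\big)+\ocum\big((\cum f)\,u\big),\qquad
f\,\ocum u=\ocum(fu)+\ocum\big(f'\,\ocum u\big).
\]
It also gives $[S_c,\ocum]=ES_c\ocum$ for shifts commuting with $\eth$. Thus our definitions agree with those of \citet{RS}.

In several variables we must say which substitutions are allowed.

\begin{definition}
A \emph{system of forms} $\Lambda$ consists of sets $\Lambda_n$ of affine functions on $K^n$ $(n\ge0)$, containing the constants and all $x_i+c$. A map $K^m\to K^n$ is \emph{admissible} if its components lie in $\Lambda_m$. We require:
\begin{enumerate}[label=(\roman*)]
\item Composites of admissible maps are admissible.
\item If $\ell,\tilde\ell\in\Lambda_n$ and $\ell-\tilde\ell$ depends on $x_i$, then solving $\ell=\tilde\ell$ for $x_i$ gives a form in $\Lambda_{n-1}$ of the other variables.
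\end{enumerate}
A \emph{wall} is a hyperplane $\{\ell=\tilde\ell\}$ with $\ell,\tilde\ell\in\Lambda_n$. A \emph{flat} is $K^n$ or a nonempty intersection of walls.
\end{definition}

The smallest system $\Lambda^{\min}$ consists of the constants and the $x_i+c$. Its walls are $x_i=c$ and $x_i-x_j=c$. The largest system $\Lambda^{\max}$ consists of all affine functions.

\begin{definition}
A \emph{$\Lambda$-hierarchy} is a sequence of algebras $\F_n$ with $\F_0=K$, with commuting derivations $\partial_1,\dots,\partial_n$ on $\F_n$, and with homomorphisms $\varphi^*\colon\F_n\to\F_m$ depending functorially on the admissible maps $\varphi\colon K^m\to K^n$. Writing $\partial_v=\sum v_i\partial_i$ and $\pi(x_1,\dots,x_n)=(x_2,\dots,x_n)$, we require the chain rule $\partial_v\varphi^*=\varphi^*\partial_{\varphi'v}$ and the exactness of
\begin{equation}\label{e:hier}
0\longrightarrow\F_{n-1}\xrightarrow{\ \pi^*\ }\F_n\xrightarrow{\ \partial_1\ }\F_n\longrightarrow0 .
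\end{equation}
\end{definition}

Permutations are admissible, so \eqref{e:hier} holds in each variable. If $\cum_i f$ denotes the $x_i$-primitive of $f$ that restricts to zero on $x_i=0$, each $(\F_n,\partial_i,\cum_i)$ is an integro-differential algebra.

\begin{example}\label{x:tensor}
\emph{Every} ordinary shifted integro-differential algebra $\F$ gives a $\Lambda^{\min}$-hierarchy $\F_n=\F^{\otimes n}$. For $f\in\F$, substituting $x_j+c$ gives $S_cf$ in the $j$-th tensor factor, and substituting $c$ gives $\ev_cf$. We extend this multiplicatively. Functoriality follows from $S_cS_d=S_{c+d}$ and $\ev_cS_d=\ev_{c+d}$. The chain rule follows from $[S_c,\partial]=0$ and the Leibniz rule. Finally, \eqref{e:hier} is the exact sequence $0\to K\to\F\to\F\to0$ tensored with $\F^{\otimes(n-1)}$.
\end{example}

\begin{example}
The polynomial rings $K[x_1,\dots,x_n]$ form a $\Lambda^{\max}$-hierarchy. For $K=\RR$, so do the exponential polynomials, the real-analytic functions $C^\omega(\RR^n)$ and the smooth functions $C^\infty(\RR^n)$.
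\end{example}

Fix a $\Lambda$-hierarchy. Let $L$ be a flat of dimension $k$, and let $x_I$ be $k$ of the coordinates that map $L$ bijectively to $K^k$. The inverse map $K^k\to L\subseteq K^n$ is admissible. Indeed, a wall containing $L$ must involve some $x_j$ with $j\notin I$; we eliminate $x_j$ by (ii) and use induction on $n$. Hence changes between such charts are admissible, and we obtain an algebra $\F(L)\cong\F_k$ independent of the chart. Let $\Omega^p(L)$ be the tensor product of $\F(L)$ with the space of constant $p$-forms on $L$. The exterior derivative $d$ is defined as usual. By the chain rule it commutes with restriction to smaller flats.

\section{Construction of the Distribution Module}\label{s:mod}

An \emph{arrangement} $\A$ is a finite set of walls in $K^n$. It divides $K^n$ into relatively open polyhedra, its \emph{faces}. Those of dimension $n$ are the \emph{chambers}. A face $\sigma$ spans a flat $L_\sigma$ with direction space $V_\sigma$. For an oriented face, $b\sigma$ is the sum of its facets, oriented by the rule ``outward vector first''. We have $b^2=0$, and $b$ commutes with subdivision.

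Let $K[\eth]$ be the polynomial ring in $\eth_1,\dots,\eth_n$ and put $\eth_v=\sum v_i\eth_i$. For a subspace $N\subseteq K^n$, let $K[N]$ be the subalgebra generated by the $\eth_v$ with $v\in N$. Set
\[
X_j=\bigoplus_\sigma K[\eth]\otimes_K\Omega^{\dim\sigma-j}(L_\sigma)\qquad(j=0,1,2).
\]
We write the generators as $q[\sigma,\omega]$, where $\sigma$ is oriented and reversing the orientation changes the sign. The expression $[b\sigma,\omega]$ means the sum over the facets, with $\omega$ restricted to each. Define $K[\eth]$-linear maps $\Delta\colon X_j\to X_{j-1}$ by
\begin{equation}\label{e:delta}
\Delta=\kappa+(-1)^jb,\qquad
\kappa[\sigma,\omega]=[\sigma,d\omega]-\sum_i\eth_i[\sigma,dx_i\wedge\omega].
\end{equation}
Since $\kappa^2=b^2=0$ and $\kappa b=b\kappa$, we have $\Delta^2=0$.

\begin{definition}
The \emph{distribution module} of $\A$ is $\D(\A)=X_0/\Delta X_1$.
\end{definition}

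One should think of $[\sigma,\omega]\in X_0$ as the functional $\phi\mapsto\int_\sigma\phi\,\omega$, so that the relations express Stokes' theorem. We let $f\in\F_n$ act by $f[\sigma,\omega]=[\sigma,f|_{L_\sigma}\,\omega]$ and the rule $f\eth_i=\eth_if-\partial_if$. Then $f\Delta[\sigma,\eta]=\Delta[\sigma,f\eta]$, so $\D(\A)$ is a differential $\F_n$-module with commuting derivations $\eth_i$. For a top-degree form $\omega$ and $v\in V_\sigma$, the relation $\Delta[\sigma,\iota_v\omega]=0$ reads
\begin{equation}\label{e:gauss}
\eth_v[\sigma,\omega]=[\sigma,\partial_v\omega]-[b\sigma,\iota_v\omega].
\end{equation}

\begin{lemma}\label{l:can}
Choose a complement $N_\sigma$ of $V_\sigma$ in $K^n$ for each face, and put $Y_\sigma=K[N_\sigma]\otimes\Omega^{\dim\sigma}(L_\sigma)$. Then every element of $\D(\A)$ has exactly one representative in $Y=\bigoplus_\sigma Y_\sigma$, its \emph{canonical form}.
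\end{lemma}

\begin{proof}
Formula \eqref{e:gauss} removes a tangential derivative at the cost of terms on the boundary. Existence follows by induction on the dimension and the degree. Uniqueness takes two steps.
\begin{enumerate}
\item \emph{If $z\in X_1$ lives on a single face $\sigma$ and $\kappa z\in Y_\sigma$, then $z=\kappa w$ for some $w\in X_2$ on that face.} Let $v_1,\dots,v_k$ be a basis of $V_\sigma$ with dual basis $dy_1,\dots,dy_k$. On $L_\sigma$ we have $\kappa=d-\theta\wedge{}$ with $\theta=\sum_a\eth_{v_a}dy_a$. Grade $K[\eth]=K[N_\sigma][\eth_{v_1},\dots,\eth_{v_k}]$ by the degree in the $\eth_{v_a}$, and let $z_r$ be the highest component of $z$. As $\kappa z$ has degree zero, $\theta\wedge z_r=0$. The Koszul complex of the variables $\eth_{v_a}$ is exact below the top form degree, so $z_r=\theta\wedge w_1$ with $w_1$ of degree $r-1$. Now $z+\kappa w_1$ has lower degree than $z$ and the same image under $\kappa$. Induction on $r$ proves the claim.

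\item \emph{If $z\in X_1$ and $\Delta z\in Y$, then $\Delta z=0$.} Let $k$ be the largest dimension of a face occurring in $z$. On a $k$-face $\sigma$, the component of $\Delta z$ is $\kappa z_\sigma$, so $z_\sigma=\kappa w_\sigma$ by the first step. Replacing $z$ by $z-\Delta\sum w_\sigma$ lowers $k$ and leaves $\Delta z$ unchanged. After finitely many steps $z=0$.\qedhere
\end{enumerate}
\end{proof}

If $\A\subseteq\A'$, subdivision of faces commutes with $\Delta$ and gives a map $\D(\A)\to\D(\A')$. It preserves canonical forms if $N_\sigma$ depends only on $V_\sigma$, so it is injective. We define $\D_n$ as the union of all $\D(\A)$. Shifts $S^i_c$ of the $i$-th variable and permutations of the variables act on $\D_n$ by transport of structure. The generators on bounded faces span the differential submodule $\D_n^c$ of \emph{compactly supported} distributions. It contains the Diracs $\delta_p=[\{p\},1]$, which satisfy the sifting property $f\delta_p=f(p)\,\delta_p$.

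For a chamber with its standard orientation we write $f1_\sigma=[\sigma,f\,dx_1\wedge\dots\wedge dx_n]$. These elements span the algebra $\PP_n\supseteq\F_n$ of \emph{piecewise functions}, multiplied chamber by chamber. If $\ell$ is affine and $\{\ell=0\}$ is a wall, $H(\ell)$ is the sum of the $1_\sigma$ with $\ell>0$ on $\sigma$. We put $\delta(\ell)=\eth_vH(\ell)$ where $\ell'v=1$; by \eqref{e:gauss} this does not depend on $v$.

We call $U\in\PP_n$ \emph{$i$-continuous} if, for each $(n-1)$-face $\tau$ not parallel to the $x_i$-axis, the pieces of $U$ on the two sides of $\tau$ have the same restriction to $L_\tau$. By \eqref{e:gauss} and Lemma~\ref{l:can}, this holds if and only if $\eth_iU\in\PP_n$, and $\eth_iU$ is then computed piece by piece.

\section{The Rota-Baxter Structure}\label{s:rb}

Write $t=x_1$, $y=(x_2,\dots,x_n)$ and $K[\eth']=K[\eth_2,\dots,\eth_n]$. Let $\pi^*\colon\D_{n-1}\to\D_n$ be the $K[\eth']$-linear map $[\rho,\omega]\mapsto[K\times\rho,dt\wedge\omega]$. It is well defined because this formula anticommutes with $\Delta$ on $X_1$. We first show that \eqref{e:hier} persists for distributions.

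\begin{lemma}\label{l:exact}
The sequence $0\to\D_{n-1}\xrightarrow{\pi^*}\D_n\xrightarrow{\eth_1}\D_n\to0$ is exact, and $\PP_n\subseteq\eth_1\PP_n$.
\end{lemma}

\begin{proof}
Each wall is either vertical, meaning $K\times W$ for a wall $W$, or a graph $t=\ell(y)$. Enlarge a given arrangement $\A$ by the wall $t=0$ and then by the vertical walls through the pairwise intersections of its graphs. The vertical walls define an arrangement in $K^{n-1}$. Over each of its faces $\rho$, the faces of $\A$ are graphs $\gamma_1,\dots,\gamma_r$ of forms $\ell_1<\dots<\ell_r$, and bands $\beta_0,\dots,\beta_r$ below, between and above them. We orient the graphs like $\rho$ and the bands like $K\times\rho$.

Choose a complement $N_\rho\subseteq K^{n-1}$ and a nonzero constant top-degree form $\mu$ on $L_\rho$. Abbreviate $f\beta_j=[\beta_j,f\,dt\wedge\mu]$ and $g\gamma_j=[\gamma_j,g\mu]$. Apply Lemma~\ref{l:can} with the complement $N_\rho$ for bands and $K\times N_\rho$ for graphs. This gives
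\[
\D(\A)=\bigoplus_\rho K[N_\rho]\otimes U_\rho,\qquad
U_\rho=\bigoplus_{j=0}^r\F(K\times L_\rho)\,\beta_j\ \oplus\ \bigoplus_{j=1}^rK[\eth_1]\otimes\F(L_\rho)\,\gamma_j .
\]
The form $\mu$ vanishes on the vertical sides of a band. Hence \eqref{e:gauss} yields
\begin{equation}\label{e:jump}
\eth_1\sum_{j=0}^rf_j\beta_j=\sum_{j=0}^r(\partial_1f_j)\,\beta_j+\sum_{j=1}^r(f_j-f_{j-1})|_{t=\ell_j}\,\gamma_j ,
\end{equation}
so $\eth_1$ preserves each $U_\rho$.

We have $g\gamma_j=\eth_1(g\beta_j+\dots+g\beta_r)$, so all terms on graphs are derivatives. Modulo these, each $f\beta_j$ is a derivative by \eqref{e:hier}. Thus $\eth_1$ is onto. The primitive found for $f\beta_j$ involves only bands over $\rho$, which gives $\PP_n\subseteq\eth_1\PP_n$.

An element of $U_\rho$ killed by $\eth_1$ has no terms on graphs, as the highest power of $\eth_1$ shows. By \eqref{e:jump} and \eqref{e:hier}, all its coefficients $f_j$ then equal one $g\in\F(L_\rho)$. Hence it is $\pi^*[\rho,g\mu]$. The decomposition also shows that $\pi^*$ is injective.
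\end{proof}

It remains to fix the constant of integration. For this we must restrict arbitrary distributions to $t=0$, including those whose faces collapse there.

\begin{lemma}\label{l:trace}
There is a $K[\eth']$-linear map $\tr\colon\D_n\to\D_{n-1}$, commuting with shifts of $y$, such that $\tr\pi^*=1$ and $\tr(fu)=f|_{t=0}\tr u$. It restricts to the algebra homomorphism $\PP_n\to\PP_{n-1}$ that takes the limit $t\to0^+$ piece by piece.
\end{lemma}

\begin{proof}
Let $\A$ contain the wall $t=0$. Call a face \emph{level} if $t$ is constant on it, and \emph{sloped} otherwise. For sloped faces we can and do choose $N_\sigma\subseteq\Ker dt$.
\begin{enumerate}
\item \emph{Splitting off the level faces.} Let $X_j'\subseteq X_j$ be the $K[\eth']$-span of the elements $[\sigma,dt\wedge\omega]$. These vanish on level faces. On $X_1'$ we have
\begin{equation}\label{e:rel}
\Delta[\sigma,dt\wedge\eta]=-[\sigma,dt\wedge d\eta]+\sum_{i\ge2}\eth_i[\sigma,dt\wedge dx_i\wedge\eta]-[b\sigma,dt\wedge\eta]\ \in X_0'.
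\end{equation}
For $v\in V_\sigma\cap\Ker dt$, the relation \eqref{e:gauss} is of this kind. So every element of $X_0'$ reduces modulo $\Delta X_1'$ to a canonical form on sloped faces. By Lemma~\ref{l:can}, the quotient $\D^{\rm sl}=X_0'/\Delta X_1'$ embeds in $\D(\A)$, and
\[
\D(\A)=\D^{\rm sl}\oplus\D^{\rm lev},
\]
where $\D^{\rm lev}$ is the $K[\eth]$-span of the generators on level faces. Both summands are stable under $\F_n$ and $K[\eth']$.

\item \emph{Definition of the trace.} For $\sigma\subseteq\{t>0\}$ write $b\sigma=b_+\sigma+b_0\sigma$, separating the facets in $t>0$ from those in $t=0$. Put $\tr=0$ on $\D^{\rm lev}$, and define it $K[\eth']$-linearly on $X_0'$ by
\[
\tr[\sigma,dt\wedge\omega]=
\begin{cases}-[b_0\sigma,\omega]&\text{if }\sigma\subseteq\{t>0\},\\ 0&\text{otherwise.}\end{cases}
\]
This is unambiguous, since on a sloped face $dt\wedge\omega$ determines the restriction of $\omega$ to $t=0$. From $b^2=0$ we get $b_0b_+=-bb_0$. For $\sigma\subseteq\{t>0\}$, the trace of \eqref{e:rel} is therefore
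\[
[b_0\sigma,d\eta]-\sum_{i\ge2}\eth_i[b_0\sigma,dx_i\wedge\eta]-[bb_0\sigma,\eta]=\Delta[b_0\sigma,\eta].
\]
For the other faces it is zero. Hence $\tr$ descends to $\D^{\rm sl}$.

\item \emph{Properties.} The construction commutes with subdivision and with shifts of $y$. The rule $\tr(fu)=f|_{t=0}\tr u$ is clear on $\D^{\rm lev}$ and on the generators of $X_0'$. It extends to $\D^{\rm sl}$ because restriction to $t=0$ commutes with $\partial_2,\dots,\partial_n$. The identity $b_0(K_{>0}\times\rho)=-\{0\}\times\rho$ gives $\tr\pi^*=1$. Finally, each $(n-1)$-face $\tau$ in $t=0$ bounds exactly one chamber in $t>0$. The piece of $\tr U$ on $\tau$ is the restriction of the piece of $U\in\PP_n$ on that chamber.\qedhere
\end{enumerate}
\end{proof}

Put $E_1=\pi^*\tr$. By Lemmas~\ref{l:exact} and~\ref{l:trace} this is a projector onto $\Ker\eth_1$, and we may define
\[
\ocum_1u=(1-E_1)\,w\qquad\text{for any $w$ with }\eth_1w=u .
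\]
The operators $E_i$ and $\ocum_i$ are obtained by exchanging $x_1$ and $x_i$. We can now state the main result.

\begin{theorem}\label{t:main}
Let $(\F_n)$ be a $\Lambda$-hierarchy over an ordered field, and let $n\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $(\D_n,\eth_i,\ocum_i)$ is a shifted integro-differential module over $(\F_n,\partial_i,\cum_i)$. Its module of constants is the copy of $\D_{n-1}$ in the other variables.
\item The operator $\ocum_i$ commutes with $\eth_j$ and $S^j_c$ for $j\ne i$, and with multiplication by elements of $\Ker\partial_i$.
\item The $\ocum_i$ restrict to pairwise commuting Rota-Baxter operators on the algebra $\PP_n$, extending the $\cum_i$.
\item $\PP_n$ generates $\D_n$ as a differential module. Moreover, $\ocum_i$ is the only section of $\eth_i$ that commutes with the other $\eth_j$ and whose evaluation is multiplicative and equals the limit $x_i\to0^+$ on $\PP_n$.
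\item We have $\D_n^c=K\delta_0\oplus\sum_i\eth_i\D_n^c$. Thus there is a unique \emph{definite integral} $\D_n^c\to K$ that kills all derivatives and sends $\delta_0$ to $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a), (b). By definition $\eth_i\ocum_i=1$ and $1-\ocum_i\eth_i=E_i$. The shifts commute with the derivations. Everything else follows from the two lemmas and the comparison principle.

(c). The two lemmas show that $\ocum_i$ preserves $\PP_n$ and extends $\cum_i$. For $u,v\in\PP_n$, the functions $U=\ocum_iu$ and $V=\ocum_iv$ are $i$-continuous, and hence so is $UV$. Thus $\eth_i(UV)=uV+Uv$. Also $E_i(UV)=E_iU\cdot E_iV=0$. The comparison principle gives the Rota-Baxter axiom.

Now let $i\ne j$ and $w=\ocum_i\ocum_ju$. By (b) we have $\eth_jw=\ocum_iu$, so commutativity amounts to $E_jw=0$. Since $\eth_iE_jw=E_j\ocum_ju=0$, we have $E_jw=E_iE_jw$. Since $E_iw=0$, it suffices to show $E_iE_jw=E_jE_iw$. Take an arrangement for $w$ containing $x_i=0$ and $x_j=0$, and an $(n-2)$-face $\tau$ in their intersection. The chambers adjacent to $\tau$ in the quadrant $x_i,x_j>0$ form a fan. The two iterated evaluations are, on $\tau$, the restrictions to $L_\tau$ of the pieces of $w$ on the two extreme chambers. Consecutive chambers are separated by walls $x_i=sx_j$ with $s>0$. As $w$ is $i$-continuous, all these pieces have the same restriction to $L_\tau$.

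(d). Let $x_I$ be a chart of $L_\sigma$, so that $L_\sigma$ has equations $x_j=\ell_j(x_I)$ for $j\notin I$. Let $\sigma_I$ be the image of $\sigma$ in the chart. Repeated use of \eqref{e:gauss} gives
\[
[\sigma,f\,dx_I]=\pm\Big(\prod_{j\notin I}\eth_j\Big)\Big(f(x_I)\,1_{\sigma_I}(x_I)\prod_{j\notin I}H\big(x_j-\ell_j(x_I)\big)\Big).
\]
So $\PP_n$ generates $\D_n$. For uniqueness take $i=1$. On a sloped face we can choose $1\in I$. Hence $\D^{\rm sl}\subseteq K[\eth']\PP_n$, and the conditions determine the evaluation there.

On a generator $g=q[\sigma,\omega]$ with $\sigma$ level and $q\in K[\eth']$, the element $z=\cum_11$ acts as a scalar $c$. Therefore $z\,\eth_1^kg=c\,\eth_1^kg-k\,\eth_1^{k-1}g$. Whether or not $c=0$, this shows $z\D^{\rm lev}=\D^{\rm lev}$. As $z$ evaluates to zero, every multiplicative evaluation kills $\D^{\rm lev}$. So the evaluation is $E_1$, and it determines the section.

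(e). We use the notation from the proof of Lemma~\ref{l:exact}. The bounded faces are the graphs and the bands $\beta_1,\dots,\beta_{r-1}$ over bounded $\rho$. On the corresponding part $U_\rho^c$ of $U_\rho$, consider the map to $\F(L_\rho)$ given by
\[
f\beta_j\mapsto(\cum_1f)|_{t=\ell_{j+1}}-(\cum_1f)|_{t=\ell_j},\qquad
g\gamma_j\mapsto g,\qquad \eth_1^kg\gamma_j\mapsto0\quad(k>0).
\]
By \eqref{e:jump} it kills $\eth_1U_\rho^c$. Also by \eqref{e:jump}, every element is congruent modulo $\eth_1U_\rho^c$ to a sum of terms $g\gamma_j$, and $g\gamma_j\equiv g\gamma_{j+1}$. Hence $U_\rho^c=\eth_1U_\rho^c\oplus\F(L_\rho)\gamma$ for the graph $\gamma=\{0\}\times\rho$. So $[\rho,\omega]\mapsto[\{0\}\times\rho,\omega]$ induces a $K[\eth']$-linear isomorphism $\D_{n-1}^c\cong\D_n^c/\eth_1\D_n^c$. Induction on $n$ completes the proof.
\end{proof}

\begin{corollary}\label{c:all}
For every ordinary shifted integro-differential algebra $\F$ over an ordered field and every $n$, there is an $\F^{\otimes n}$-module $\D_n\F$ with properties \textup{(a)--(e)} that contains all products of the $H(x_i-c)$ and $H(x_i-x_j-c)$. For $n=1$ it is the distribution module of \citet{RS}.
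\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:main} to Example~\ref{x:tensor}. For $n=1$, Lemma~\ref{l:can} gives unique expressions $f+\sum f_aH_a+\sum\lambda_{a,k}\delta_a^{(k)}$ with $H_a=H(x-a)$ and $\lambda_{a,k}\in K$, as in their Lemma~10. The evaluation kills the Diracs and sends $H_a$ to $1$ for $a\le0$ and to $0$ otherwise. This is their convention, so the integrals agree too.
\end{proof}

Let us compare with analysis. For $K=\RR$ and the hierarchy $C^\omega$ or $C^\infty$, Stokes' theorem shows that $[\sigma,\omega]\mapsto(\phi\mapsto\int_\sigma\phi\,\omega)$ defines a morphism of differential modules from $\D_n$ to the Schwartz distributions. We call it the \emph{realization}. Its image in the smooth case consists of the \emph{polyhedral distributions}.

\begin{proposition}\label{p:real}
A canonical form realizes to zero on an open set $O$ if and only if its coefficients on each face $\sigma$ vanish on $\sigma\cap O$. In the analytic case the realization is injective. In the smooth case the $\ocum_i$ descend to the polyhedral distributions.
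\end{proposition}

\begin{proof}
Near a point of $\sigma$, only $\sigma$ and faces of higher dimension contribute. Transversal derivatives of densities on $L_\sigma$ are independent. The first claim follows by descending induction on the dimension, and it implies the second.

Let $\mathcal N_n$ be the kernel in the smooth case. The formula for the trace, applied to canonical forms, gives $E_1\mathcal N_n\subseteq\mathcal N_n$. Suppose $\eth_1w\in\mathcal N_n$. By \eqref{e:jump}, the coefficients of $w$ on graphs vanish there, while those on bands are independent of $t$ there and match across the graphs. Thus $w\in\pi^*\D_{n-1}+\mathcal N_n$, and $(1-E_1)w\in\mathcal N_n$.
\end{proof}

\section{Obstructions to Further Walls}\label{s:lim}

One would like to have all hyperplanes for every $\F$. We show that no direction at all can be added to Corollary~\ref{c:all}. The obstruction uses only the relations satisfied in analysis by the segment $\lambda=H(x)H(1-x)\,\delta(y-sx)$, so it does not depend on our construction.

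\begin{theorem}\label{t:dir}
Over every ordered field $K$ there is an ordinary shifted integro-differential algebra $\F$, containing $K[x]$ with its usual structure, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $s\in K\setminus\{0,1\}$ and $p=(1,s)$. Let $M$ be any differential $\F\otimes\F$-module with elements $\delta_0,\delta_p$ having the sifting property and an element $\lambda$ such that
\[
(y-sx)\,\lambda=0,\qquad(\eth_x+s\eth_y)\,\lambda=\delta_0-\delta_p .
\]
Then $\delta_0=(\eth_x+s\eth_y)(h\lambda)$ for some $h\in\F\otimes\F$. So the submodule generated by $\lambda$ has no definite integral.
\item $\F$ embeds in the univariate algebra of a $\Lambda$-hierarchy if and only if $\Lambda=\Lambda^{\min}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the familiar shuffle construction of iterated integrals \citep[cf.][]{GRR}, with an unusual evaluation.
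\begin{enumerate}
\item \emph{The differential algebra.} Let $R\subset K(x)$ consist of the rational functions without poles in $K$. Let $W\subset R$ be the space of proper fractions with squarefree denominator. Hermite reduction gives $R=\partial R\oplus W$. Let $\F$ be the tensor product of $R$ with the shuffle algebra on $W$. It has the derivation extending $d/dx$ by $\partial[w_1|\cdots|w_k]=w_1\,[w_2|\cdots|w_k]$. The shifts preserve $R$ and $W$. Acting letter by letter, they give automorphisms of $\F$ that commute with $\partial$.

If $r=q'+w$ with $w\in W$ and $u$ is a word, then $ru=\partial(qu+[w|u])-q\,\partial u$. So $\partial$ is onto, by induction on the length. Next suppose $\partial\sum r_uu=0$, where $u$ ranges over words in a basis of $W$, and let $k$ be the maximal length occurring. The coefficients in length $k$ are constant. If $k>0$, each word $u$ of length $k-1$ gives $r_u'+\sum_wr_{[w|u]}\,w=0$. Since $\partial R\cap W=0$, all $r_{[w|u]}$ vanish, a contradiction. Thus $\Ker\partial=K$.

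\item \emph{The evaluation.} Put $w_s=s/(1+s^2x^2)\in W$ and $z_s=S_sw_1-w_1-S_1w_s+w_s$. For $s\ne0,1$, the function $z_s$ has a pole at $-s+\sqrt{-1}$, and no other $z_{\tilde s}$ does. So these $z_s$ are linearly independent, and there is a linear map $c\colon W\to K$ with $c(z_s)=1$ for all $s\ne0,1$. The formula
\[
E\big(r\,[w^{(1)}|\cdots|w^{(k)}]\big)=r(0)\,c(w^{(1)})\cdots c(w^{(k)})/k!
\]
defines a character of $\F$. Let $\cum f$ be the primitive of $f$ killed by $E$. This makes $\F$ an ordinary shifted integro-differential algebra, with $\ev_a[w]=c(S_aw)$.

\item \emph{Proof of \textup{(a)}.} Let $g=[w_1](y)-[w_s](x)$. Then $g(p)-g(0)=c(z_s)=1$, while
\[
(\partial_x+s\partial_y)\,g=\frac{s}{1+y^2}-\frac{s}{1+s^2x^2}
\]
is a multiple of $y-sx$ in $R\otimes R$. For $h=g(p)-g$ we obtain $(\eth_x+s\eth_y)(h\lambda)=h\,(\delta_0-\delta_p)=\delta_0$.

\item \emph{Proof of \textup{(b)}.} One direction is Example~\ref{x:tensor}. A form outside $\Lambda^{\min}$ has either a coefficient different from $0$ and $1$, or two coefficients equal to $1$. By specializing and identifying variables, and then shifting, we find $sx\in\Lambda_1$ with $s\ne0,1$. Suppose that $\F$ embeds in a $\Lambda$-hierarchy. Then (a) applies to $\lambda=[\sigma,dx]\in\D_2^c$, where $\sigma$ is the segment from $0$ to $p$. This contradicts Theorem~\ref{t:main}(e).\qedhere
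\end{enumerate}
\end{proof}

With smooth coefficients all hyperplanes are available, and one may hope for curved walls. To discuss this we isolate the closure properties of the polyhedral distributions.

\begin{definition}
A \emph{calculus} is a sequence of differential $C^\infty(\RR^n)$-modules $M_n\supseteq C^\infty(\RR^n)$ of Schwartz distributions, closed under tensor products and affine automorphisms, with the following property. On each $M_n$ with $n\ge1$, the derivation $\partial_1$ has a section whose evaluation $E$ takes values in $1\otimes M_{n-1}$ and satisfies $E(fu)=f|_{x_1=0}\,Eu$ for smooth $f$.
\end{definition}

The polyhedral distributions form a calculus by Proposition~\ref{p:real}. It is well known that a multiplicative evaluation excludes $1/x$; see \citet{RaR} for a theory that drops multiplicativity. We show that curvature always produces such a pole.

\begin{theorem}\label{t:curved}
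No calculus contains either of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a distribution that agrees, near a point of a smooth hypersurface where the second fundamental form is nonzero, with the characteristic function of one side;
\item a fundamental solution of the Laplacian in $n\ge2$ variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $E1=1$, the evaluation of a smooth function is its restriction. Multiplication by cutoff functions shows that $E$ is \emph{local}: if $u=\tilde u$ near $(0,y)$, then $Eu=E\tilde u$ near $y$.

A calculus is also closed under integrating out $x_1$ from a compactly supported $u$. Indeed, a primitive of $u$ in $M_n$ equals $1\otimes v_\pm$ for large $\pm x_1$, and the integral is $v_+-v_-$. Take a smooth $\chi$ vanishing below $-1$ with $\chi(t)+\chi(-t)=1$. Translating the primitive and multiplying by $\chi$ gives $\chi\otimes v_+\in M_n$. Adding the reflection gives $1\otimes v_+\in M_n$. This element is fixed by $E$, so $v_+\in M_{n-1}$. The same argument applies to $v_-$.

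(a). Choose affine coordinates $(z,x,y)\in\RR^{n-2}\times\RR\times\RR$ in which the hypersurface is $y=\Gamma(z,x)$, and $\gamma(x)=\Gamma(0,x)$ satisfies $\gamma(0)=\gamma'(0)=0<\gamma''(0)$. After replacing $u$ by $1-u$ if necessary, the given distribution $u$ equals $H(y-\Gamma)$ near $0$. Evaluate the variables $z$. By locality, the result $u_2\in M_2$ differs from $H(y-\gamma)$ near $0$ by a distribution supported on the curve. A sufficiently high power $(y-\gamma)^N$ kills the difference near $0$ \citep[Thm.~2.3.3]{Ho}. Hence $\partial_y^{N+1}\big((y-\gamma)^Nu_2\big)/N!$ equals $\delta(y-\gamma(x))$ near $0$.

Write $\gamma=\zeta^2$ near $0$, with $\zeta$ smooth and $\zeta'>0$. Take a test function $\psi(y)$ of small support that equals $1$ near $0$. Multiply by $\zeta'(x)\psi(y)$ and a cutoff in $x$, and integrate out $x$. We obtain
\[
a(y)=\psi(y)\,y_+^{-1/2}\in M_1 .
\]
Put $\check a(y)=a(-y)$. The convolution $k=a*\check a$ arises from a tensor product, a linear change of variables and an integration, so it lies in $M_1$. The operator $\vartheta u=(yu)'$ is a derivation for convolution and commutes with reflection. We have $\vartheta a=a/2+r$ with the test function $r=\psi'\,y_+^{1/2}$. Therefore
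\[
yk'=\vartheta k-k=r*\check a+a*\check r .
\]
The right-hand side is smooth, with value $2\int_0^\infty\psi\psi'\,dy=-1$ at $0$. But $E(yk')=0$ by multiplicativity, a contradiction.

(b). A fundamental solution is smooth away from $0$. Cut it off and integrate out $n-2$ variables. This gives $u\in M_2$ such that $u_{xx}+u_{yy}-\delta$ is smooth. So $u-\frac1{4\pi}\log(x^2+y^2)$ is smooth, and $xu_x+yu_y$ is smooth with value $1/(2\pi)$ at $0$. Evaluating first in $x$ and then in $y$ gives $0$ by multiplicativity, again a contradiction.
\end{proof}

\begin{remark}\label{r:fubini}
The commutativity in Theorem~\ref{t:main}(c) does not extend to all of $\D_n$. We have $\ocum_i\ocum_j\eth_i\eth_j=(1-E_i)(1-E_j)$, and $E_i,E_j$ do not commute on $H(x_i-x_j)$. For polyhedral distributions in three variables, no other choice of sections repairs this, as long as their evaluations are multiplicative and commute with the other derivations. Indeed, $\theta_i=E_iH(x_i)$ is then a constant. By locality, and because $E_i$ kills the $\delta^{(k)}(x_i)$, the two iterated evaluations of the sector $0<x_j<x_i$ are $0$ and $\theta_i\theta_j$. For the sector $x_i<x_j<0$ they are $0$ and $(1-\theta_i)(1-\theta_j)$. Commutativity would force $\{\theta_i,\theta_j\}=\{0,1\}$ for all three pairs, which is impossible.
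\end{remark}

\section{Application to Green's Functions and Fundamental Solutions}\label{s:app}

We begin with ordinary boundary problems in the sense of \citet{RoR}. Here $T\in\F[\partial]$ is monic of order $r$ and has a fundamental system $u_1,\dots,u_r$ with invertible Wronskian matrix $W$. The Stieltjes conditions $\beta_1,\dots,\beta_r$ are linear combinations of terms $\ev_a\partial^k$ and $\ev_a\cum f$. The problem is \emph{regular} if the matrix $(\beta_i(u_j))$ is invertible. All these operators act on $\D_n\F$ in the first variable. \citet[Thm.~29]{RS} obtained the distributional equation for the Green's function assuming that $\F$ is strongly ordinary. In $\D_n\F$ this assumption is not needed, and any distribution may serve as forcing term.

\begin{proposition}\label{p:green}
For a regular boundary problem over an ordinary shifted integro-differential algebra $\F$ and any $f\in\D_n\F$, there is exactly one $u\in\D_n\F$ with $Tu=f$ and $\beta_1u=\dots=\beta_ru=0$. In particular, $f=\delta(x-\xi)$ determines a unique Green's function in $\D_2\F$.
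\end{proposition}

\begin{proof}
The substitution $C=W^{-1}(u,\eth_1u,\dots,\eth_1^{r-1}u)^{\top}$ turns $Tu=f$ into $\eth_1C=W^{-1}(0,\dots,0,f)^\top$. By Theorem~\ref{t:main}(a) there is a solution $u_0$, and all solutions are $u_0+\sum u_j\gamma_j$ with $\gamma_j\in\Ker\eth_1$. The $\beta_i$ take values in $\Ker\eth_1$. The comparison principle gives $\ocum_1(g\gamma)=(\cum g)\gamma$ for $g\in\F$ and $\gamma\in\Ker\eth_1$, whence $\beta_i(u_j\gamma_j)=\beta_i(u_j)\gamma_j$. By regularity, exactly one choice of the $\gamma_j$ satisfies the conditions.
\end{proof}

We turn to partial differential operators with constant coefficients. We say that $P\in K[\xi_1,\dots,\xi_n]$ is of \emph{subproduct type} if there are nonzero linear forms $\ell_1,\dots,\ell_m$ over $K$, not necessarily distinct, such that
\[
P=\sum_{I\subseteq\{1,\dots,m\}}c_I\prod_{i\in I}\ell_i,\qquad c_I\in K,\quad c_{\{1,\dots,m\}}\ne0 .
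\]
For $\eta\in K^n$ and a rational function $r$, let $\deg_\eta r$ be the degree in $s$ of $r(\xi+s\eta)\in K(\xi)(s)$. Its negative is a valuation. The next lemma is the known description of the external zonotopal space \citep{PSS,AP,HR}. We include a proof over $K$.

\begin{lemma}\label{l:zon}
Let $\ell_1,\dots,\ell_m$ be linear forms. If a polynomial $p$ satisfies $\deg_\eta p\le\#\{i:\ell_i(\eta)\ne0\}$ for all $\eta$, it is a linear combination of subproducts of $\ell_1\cdots\ell_m$.
\end{lemma}

\begin{proof}
Use induction on $m$, for all dimensions at once. If $m=0$, then $p$ is constant. A zero form may be dropped, so let $\ell_m\ne0$. By induction, $p$ agrees on $\Ker\ell_m$ with a combination $q$ of subproducts of $\ell_1\cdots\ell_{m-1}$. The polynomial $(p-q)/\ell_m$ satisfies the hypothesis for $\ell_1,\dots,\ell_{m-1}$, and induction applies again.
\end{proof}

For $P=\ell_1\cdots\ell_m$, a piecewise polynomial fundamental solution is given by the classical multivariate truncated power \citep[see][]{DP}. The following theorem finds all operators that behave in this way once smooth pieces are allowed.

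\begin{theorem}\label{t:fund}
Let $P\in K[\xi_1,\dots,\xi_n]$. If $P(\eth)\Psi=\delta_0$ has a solution in $\D_n$ for some hierarchy over $K$, then $P$ is of subproduct type. For $K=\RR$ the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P$ is of subproduct type.
\item $P(\eth)\Psi=\delta_0$ has a solution in the module $\D_n$ of the real-analytic hierarchy.
\item $P(\partial)$ has a Schwartz fundamental solution that agrees with a polyhedral distribution near $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). The first three steps below prove the first assertion and (iii)$\Rightarrow$(i). The last step proves (i)$\Rightarrow$(ii).
\begin{enumerate}
\item \emph{A formal Laplace transform.} Let $C$ be an oriented pointed polyhedral cone and $\omega$ a polynomial top-degree form on its span. We use the classical rational function $\int_Ce^{-\langle x,\xi\rangle}\omega$; see \citet{Ba}. It is computed by triangulating $C$, writing $x=\sum t_av_a$ on each simplicial cone with positively ordered generators $v_a$, and replacing
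\begin{equation}\label{e:lap}
t^\alpha\,dt_1\wedge\dots\wedge dt_k\quad\text{by}\quad\alpha!\prod_a\langle v_a,\xi\rangle^{-\alpha_a-1}.
\end{equation}
Over $\RR$ the result is independent of the triangulation and satisfies Stokes' formula. For bounded size and degree these are first-order statements, so they hold over $K$.

Let $\A$ contain the coordinate hyperplanes. If $0$ lies in the closure of a face $\sigma$, the tangent cone $C_\sigma$ at $0$ is pointed. A form $\omega$ on $L_\sigma$ then has a formal Taylor series $\hat\omega$ at $0$, and this operation commutes with $d$ and with restriction. Put
\[
\mathcal L\big(q[\sigma,\omega]\big)=q(\xi)\int_{C_\sigma}e^{-\langle x,\xi\rangle}\hat\omega ,
\]
computed term by term, and put $\mathcal L=0$ on the other faces. The values are formal series $\sum_{j\le j_0}r_j$, where $r_j$ is a homogeneous rational function of degree $j$. By Stokes' formula and \eqref{e:delta}, $\mathcal L$ kills $\Delta X_1$. It is therefore defined on $\D(\A)$, with $\mathcal L\eth_i=\xi_i\mathcal L$ and $\mathcal L\delta_0=1$. In the smooth case, Proposition~\ref{p:real} shows that $\mathcal L$ also kills every element whose realization vanishes near $0$.

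\item \emph{The principal part.} Under either hypothesis we thus have $\Psi\in\D(\A)$ with $P\cdot\mathcal L\Psi=1$. Write $\mathcal L\Psi=\sum r_j$ and $P=P_m+\dots+P_0$ with $P_m\ne0$. By \eqref{e:lap}, every $r_j$ is a linear combination of fractions $\xi^\alpha/(\text{product of linear forms})$ with $|\alpha|\le N$. Here $N$ bounds the degrees of the polynomials $q$ occurring in $\Psi$, so it is independent of $j$. The leading term is $r_{-m}=1/P_m$. Hence $P_m$ divides a product of linear forms, and $P_m=c\,\ell_1\cdots\ell_m$ over $K$.

\item \emph{The lower-order terms.} Fix $\eta\in K^n$ and put $a_k=P_{m-k}$ and $c_j=r_{-m-j}$. Then $\deg_\eta c_j\le N$ for all $j$, and
\begin{equation}\label{e:conv}
\sum_{k+j=l}a_kc_j=0\qquad(l>0).
\end{equation}
We argue as in Gauss's lemma. Suppose $\deg_\eta a_k>\deg_\eta a_0$ for some $k$, and choose a real $\varepsilon>0$ with $\deg_\eta a_k-k\varepsilon>\deg_\eta a_0$. Let $k_0$ be the last index maximizing $\deg_\eta a_k-k\varepsilon$; then $k_0>0$. Let $j_0$ be the last index maximizing $\deg_\eta c_j-j\varepsilon$; it exists by the uniform bound $N$. For $l=k_0+j_0$, the term $a_{k_0}c_{j_0}$ has strictly larger $\deg_\eta$ than every other term of \eqref{e:conv}. This is impossible. Thus $\deg_\eta P\le\deg_\eta P_m=\#\{i:\ell_i(\eta)\ne0\}$, and Lemma~\ref{l:zon} shows that $P$ is of subproduct type.

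\item \emph{Construction of a fundamental solution.} The case $m=0$ is trivial. Otherwise write $\ell_i=\langle v_i,\cdot\rangle$ and $P=Q(\ell_1,\dots,\ell_m)$ with $Q=\sum_Ic_I\prod_{i\in I}z_i$. After changing signs, the $v_i$ lie in an open half-space. Since $Q/(z_1\cdots z_m)$ is a polynomial in the $1/z_i$ with nonzero constant term, for large $|z_i|$ we have
\[
\frac1{Q(z)}=\sum_{\alpha\in\mathbb N^m}b_\alpha\prod_iz_i^{-\alpha_i-1},\qquad|b_\alpha|\le B^{|\alpha|+1},
\]
with some constant $B$. Let $\Phi$ be the entire function $\sum b_\alpha t^\alpha/\alpha!$ multiplied by the characteristic function of the positive orthant. Its Laplace transform is $1/Q$, so $Q(\partial)\Phi=\delta$ on $\RR^m$. The map $At=\sum t_iv_i$ is proper on the orthant, and $A_*\partial_{t_i}=\partial_{v_i}A_*$. Hence $P(\partial)A_*\Phi=\delta$.

In suitable linear coordinates, $A$ is a coordinate projection followed by an isomorphism onto a subspace of $\RR^n$. Integrate out one variable at a time, using the decomposition in the proof of Lemma~\ref{l:exact}. The fibres of the support are bounded, so each step gives a sum of integrals of analytic functions between affine limits. The result is again piecewise analytic. Therefore $A_*\Phi$ is the realization of some $\Psi\in\D_n$, and $P(\eth)\Psi=\delta_0$ by Proposition~\ref{p:real}.\qedhere
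\end{enumerate}
\end{proof}

For example, every operator $\partial_t^2-\partial_x^2+a\partial_t+b\partial_x+c$ has a fundamental solution in the analytic module $\D_2$. The Laplacian in at least two variables and the wave operator in at least two space variables fail the condition on the principal part. The heat operator $\partial_x^2-\partial_t$ satisfies that condition but fails the one on the lower-order terms.

\section{Conclusion}

The distribution module exists in every dimension, and the admissible walls are governed by the substitutions that the coefficients allow. Shifts alone give the walls $x_i=c$ and $x_i-x_j=c$, and in general no others. Affine substitutions give all hyperplanes.

Two questions remain. First, Theorem~\ref{t:dir} settles which walls work for \emph{all} ground algebras, but we have no intrinsic criterion for an \emph{individual} $\F$ to embed in a $\Lambda^{\max}$-hierarchy. Second, by Theorem~\ref{t:curved}, a theory of Schwartz distributions that includes curved walls or the Newtonian potential has to give up one of the closure properties or the multiplicativity of evaluation. The generalized evaluations of \citet{RaR} seem the natural setting for such a theory.

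\end{document}
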